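# Perfect sequences longer than the square of the alphabet size, and Cohn's problem for all moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mow conjectured that a perfect sequence over the $K$-th roots of unity has length at most $K^2$, the length attained by Heimiller and Frank in 1961–62. We disprove this by constructing perfect sequences of length $\frac{25}{9}K^2$ for infinitely many $K$. We also show that the conjectured divisibility $n\mid K^2$ for the length $n$ fails at every odd prime, although it holds for squarefree $n$. In the opposite direction, we extend Kurlberg's theorem on Cohn's problem from prime fields to all cyclic groups.

## 1. Introduction

Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$ and $e(x)=e^{2\pi ix}$, and let $\mu_K$ be the group of $K$-th roots of unity. For $f:\mathbb Z_n\to\mathbb C$ put
$$C_f(h)=\sum_x f(x)\overline{f(x+h)}.$$
Suppose that the nonzero values of $f$ are roots of unity and that $C_f$ is constant off the origin. Must $f$ be one of the classical examples? We consider the two standard forms of this question.

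**Cohn's problem.** Here $f(0)=0$, $|f(x)|=1$ for $x\ne0$, and $C_f(h)=-1$ for $h\neq0$. Following work of Biró [3], Kurlberg [11] proved that if $n$ is prime and the nonzero values are roots of unity, then $f/f(1)$ is a multiplicative character. Benoist [2] showed that without the root-of-unity hypothesis there are solutions for every odd $n\ge3$, and non-character solutions for every prime $n\ge11$. Fallon and Iverson [9] gave explicit examples.

**Perfect sequences.** A function $f:\mathbb Z_n\to\mu_K$ is *perfect* if $C_f(h)=0$ for all $h\ne0$. Equivalently, $|\hat f|^2=n$ everywhere, or $(f(x-y))_{x,y}$ is a circulant Butson Hadamard matrix. Heimiller and Frank [10] constructed perfect sequences of length $K^2$. No longer one has been known for any $K$.

> **Conjecture A** (Mow [12]). A perfect sequence over $\mu_K$ has length $n\le K^2$.

> **Conjecture B** (Mow [12]; Do Duc [7, Conjecture 3.1]). A perfect sequence of length $n$ over $\mu_K$ exists if and only if $n\mid K^2$ and, when $n\equiv2\pmod4$, also $4\mid K$.

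The case $K=2$ is the circulant Hadamard conjecture. The condition in Conjecture B is known to be sufficient. Do Duc and Schmidt [8] proved that it is necessary when $n$ is a prime power, and further cases are in [7]. The quaternionic analogue of Conjecture A is false [5], but Conjecture A itself is still treated as open in November 2026 [4].

We disprove both conjectures.

**Theorem 1.** *Let $t\ge1$ be coprime to $10$, and let $M=4\cdot3\cdot11\cdot13\cdot31\cdot t=53196\,t$. There is a perfect sequence of length $25M^2$ over $\mu_{3M}$.*

For $t=1$ the alphabet size is $K=159588$, and the length is
$$n=70\,745\,360\,400>25\,468\,329\,744=K^2 .$$

**Theorem 2.** *Let $p$ be a prime.*

*(a) If $p$ divides $n$ exactly once and there is a perfect sequence of length $n$ over $\mu_K$, then $p\mid K$, and $4\mid K$ if $p=2$. Hence Conjecture B holds for all squarefree $n$.*

*(b) If $p$ is odd, there are an integer $M$ coprime to $p$ and a perfect sequence of length $p^2M^2$ over $\mu_{M^2}$.*

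For Cohn's problem, by contrast, composite moduli give nothing new.

**Theorem 3.** *Let $n\ge2$. Suppose that $f:\mathbb Z_n\to\mathbb C$ vanishes at $0$, takes root-of-unity values elsewhere, and has $C_f(h)=-1$ for all $h\ne0$. Then $n$ is an odd prime and $f/f(1)$ is a nontrivial multiplicative character.*

**Method.** A Frank sequence on $\mathbb Z_{M^2}$ is a sum of $M$ pieces. Each piece is supported on one residue class modulo $M$, and so is its Fourier transform. We replace these pieces by twisted circulant weighing matrices of weight $p^2$, which multiplies the length by $p^2$. The supports of the new pieces must tile a finite group, and their twists must not enlarge the alphabet too much. For $p=5$ both requirements can be met while enlarging the alphabet only by a factor of $3$. No computer calculation is needed.

## 2. Twisted sequences

Let $\tau$ be a root of unity. An *$(m,k,\tau)$-sequence* is a function $s:\mathbb Z\to\mathbb C$, with each value zero or a root of unity, such that $s(j+m)=\tau s(j)$ for all $j$ and
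$$\Big|\sum_{j=0}^{m-1}s(j)\theta^{-j}\Big|^2=k\qquad\text{whenever }\theta^m=\tau .$$
We regard its support as a subset of $\mathbb Z_m$. By Parseval's identity the support has $k$ elements. If $\lambda$ is a root of unity, then $\lambda^js(j)$ is an $(m,k,\tau\lambda^m)$-sequence with the same support.

We need two known examples. The first is the classical construction from finite projective spaces (see [6]). The second is a circulant weighing matrix of order $33$ and weight $25$ (see [1]).

**Lemma 4.** *Let $q$ be a prime power, $d\ge2$ and $m=(q^d-1)/(q-1)$. Let $\alpha$ generate $\mathbb F_{q^d}^\times$, and let $\operatorname{Tr}$ be the trace to $\mathbb F_q$. For each $\tau\in\mu_{q-1}\setminus\{1\}$ there is an $(m,q^{d-1},\tau)$-sequence whose nonzero values are powers of $\tau$ and whose support is $\{j:\operatorname{Tr}\alpha^j\neq0\}$.*

*Proof.* The element $\alpha^m$ generates $\mathbb F_q^\times$. Let $\chi$ be the character of $\mathbb F_q^\times$ with $\chi(\alpha^m)=\tau$, extended by $\chi(0)=0$. Put $s(j)=\chi(\operatorname{Tr}\alpha^j)$, so that $s(j+m)=\tau s(j)$.

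If $\theta^m=\tau$, then $s(j)\theta^{-j}$ has period $m$, and its autocorrelation at $h$ is
$$\frac{\theta^{h}}{q-1}\sum_{y\in\mathbb F_{q^d}}\chi(\operatorname{Tr}y)\,\overline{\chi(\operatorname{Tr}\alpha^hy)} .$$
This equals $q^{d-1}$ for $h=0$. For $m\nmid h$ the two linear forms are independent over $\mathbb F_q$, so the sum vanishes. ∎

For $d=2$ the support is $\mathbb Z_{q+1}$ minus one point. For $d=3$ it is the complement of a Singer difference set. The translates of that set are the lines of a projective plane of order $q$ on $\mathbb Z_m$.

**Lemma 5.** *Let $Q$ and $N$ be the nonzero squares and the nonsquares in $\mathbb Z_{11}$. Under any isomorphism $\mathbb Z_{33}\cong\mathbb Z_3\times\mathbb Z_{11}$, each of the sets*
$$W^+=(\mathbb Z_3\times Q)\cup(\{1,2\}\times N),\qquad W^-=(\mathbb Z_3\times N)\cup(\{1,2\}\times Q)$$
*is the support of a $(33,25,1)$-sequence with nonzero values $\pm1$.*

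*Proof.* Put $s=1$ on $\{0\}\times Q$ and on $\{1,2\}\times N$, put $s=-1$ on $\{1,2\}\times Q$, and put $s=0$ elsewhere.

Given a character of $\mathbb Z_3\times\mathbb Z_{11}$, let $\sigma_Q,\sigma_N$ be the sums of its second component over $Q$ and $N$. The character sum of $s$ is $2\sigma_N-\sigma_Q$ if the first component is trivial, and $2\sigma_Q-\sigma_N$ otherwise. Either $\sigma_Q=\sigma_N=5$, or $\{\sigma_Q,\sigma_N\}=\{(-1\pm\sqrt{-11})/2\}$. So the sum is $5$ or $(-1\pm3\sqrt{-11})/2$, and it has modulus $5$.

For $W^-$, exchange $Q$ and $N$. ∎

When $m\mid M$, we identify $\mathbb Z_m$ with a subgroup of $\mathbb Z_M$ by $j\mapsto jM/m$.

**Lemma 6.** *Let $m\mid M$, and let $s$ be an $(m,k,e(r/M))$-sequence with support $D$. Define $\tilde s$ on $\mathbb Z_{M^2}$ by $\tilde s(jM/m)=s(j)$, with $\tilde s=0$ off the multiples of $M/m$. Then the support of $\tilde s$ is the preimage of $D$ under $\mathbb Z_{M^2}\to\mathbb Z_M$, and*
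$$\Big|\sum_{y\in\mathbb Z_{M^2}}\tilde s(y)e(-\eta y/M^2)\Big|^2=\begin{cases}kM^2&\text{if }\eta\equiv r\pmod M,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Since $s$ has period $mM$, the function $\tilde s$ is well defined. Adding $M$ to $y$ adds $m$ to $j$, which gives the claim about the support. The Fourier sum equals
$$\sum_{j=0}^{m-1}s(j)\,e\Big(\frac{-\eta j}{mM}\Big)\cdot\sum_{l=0}^{M-1}e\Big(\frac{(r-\eta)l}{M}\Big).$$
The second factor is $M$ if $\eta\equiv r \pmod M$, and $0$ otherwise. In the first case $\theta=e(\eta/(mM))$ satisfies $\theta^m=e(r/M)$, so the first factor has modulus $\sqrt k$. ∎

## 3. From packings to perfect sequences

Fix an odd prime $p$, an integer $M$ coprime to $p$, and an even multiple $K$ of $M$. Let
$$\Gamma=\mathbb Z_{p^2}\times\mathbb Z_M,\qquad P=p\mathbb Z_{p^2}.$$
A *column* is a translate of $P\times\{0\}$ in $\Gamma$. A *tile* is a set of one of the following two kinds, where $m\mid M$.

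* A *flat tile* is a translate of $\{0\}\times D$, where $D$ is the support of an $(m,p^2,\tau)$-sequence. It has $p^2$ points.
* A *rectangle* is a translate of $(P\setminus\{0\})\times D$, where $D$ is the support of an $(m,p,\tau)$-sequence. It has $p^2-p$ points.

A tile *accepts* $r\in\mathbb Z_M$ if its sequence can be chosen with $\tau=e(r/M)$ and with all nonzero values in $\mu_K$. Multiplying the sequence by $\lambda^j$, where $\lambda=e((r-r_0)/(mM))$, gives the following rule.

$$\text{A tile that accepts }r_0\text{ also accepts every }r\text{ with }\ m\mid (r-r_0)K/M.\tag{1}$$

**Proposition 7.** *Suppose that $\Gamma$ contains $M$ pairwise disjoint tiles $T_r$ $(r\in\mathbb Z_M)$, that $T_r$ accepts $r$, and that $\bigcup_rT_r$ is a union of columns. Then there is a perfect sequence of length $p^2M^2$ over $\mu_K$.*

*Proof.* Since $|\Gamma|=p^2M$, the number of uncovered points is $p$ times the number of rectangles. The uncovered points form a union of columns. We can therefore match the uncovered columns bijectively with the rectangles.

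We work on the cyclic group $G=\mathbb Z_{p^2}\times\mathbb Z_{M^2}$, which maps onto $\Gamma$. Define $\ell$ on $\mathbb Z_{p^2}$ by $\ell(pz)=\left(\frac zp\right)$ and $\ell=0$ off $P$. Then
$$|\hat\ell(\xi)|^2=\begin{cases}p&p\nmid\xi,\\0&p\mid\xi,\end{cases}\qquad\qquad|\hat 1_P(\xi)|^2=\begin{cases}0&p\nmid\xi,\\p^2&p\mid\xi.\end{cases}\tag{2}$$

Fix $r$. Let $s$ be a sequence showing that $T_r$ accepts $r$, and let $(x_0,y_0)\in G$ lift the translation that defines $T_r$. If $T_r$ is flat, put
$$f_r(x,y)=1_{\{0\}}(x-x_0)\,\tilde s(y-y_0).$$
If $T_r$ is a rectangle, let $(x_1,y_1)\in G$ lift a point of its matched column. Let $c(j)=e(rj/M)$, which is a $(1,1,e(r/M))$-sequence, and put
$$f_r(x,y)=\ell(x-x_0)\,\tilde s(y-y_0)+1_P(x-x_1)\,\tilde c(y-y_1).$$
The transforms of the two terms have disjoint supports, by (2). So in both cases Lemma 6 gives
$$|\hat f_r(\xi,\eta)|^2=\begin{cases}p^2M^2&\text{if }\eta\equiv r\pmod M,\\0&\text{otherwise.}\end{cases}$$
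Hence $f=\sum_rf_r$ satisfies $|\hat f|^2=p^2M^2=|G|$ everywhere.

The tiles and the matched columns partition $\Gamma$. Their preimages are the supports of the terms above, so these supports partition $G$. Every term has its nonzero values in $\mu_K$. Thus $f$ takes values in $\mu_K$. ∎

## 4. Proof of Theorem 1

Take $p=5$, $M=53196\,t$ and $K=3M$. The group $\Gamma$ has a subgroup of index $10t$ isomorphic to
$$\mathbb Z_5\times\mathbb Z_2\times\mathbb Z_3\times\mathbb Z_{11}\times\mathbb Z_{13}\times\mathbb Z_{31}.$$
Call its cosets *boxes*, and give each box coordinates $(x,a,b,u,v,w)$ in this order. A column is obtained by letting $x$ vary.

### The tiles

We use four types of tile. Coordinates not mentioned in a shape are constant, and all translates are allowed. The set $D\subset\mathbb Z_{31}$ is the $25$-element support given by Lemma 4.

| Type | $m$ | Source | Shape | Accepts $r$ if |
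|---|---|---|---|---|
| $R$ (rectangle) | 6 | Lemma 4, $q=5$, $d=2$ | $x\ne0$, $(a,b)\ne(0,0)$ | always |
| $U$ (flat) | 26 | Lemma 4, $q=25$, $d=2$ | $(a,v)\ne(0,0)$ | $13$ divides $r$ |
| $V$ (flat) | 31 | Lemma 4, $q=5$, $d=3$ | $w\in D$ | $31$ divides $r$ |
| $W$ (flat) | 33 | Lemma 5 | $(b,u)\in W^+$, or $(b,u)\in W^-$ | $11$ divides $r$ |

We verify the last column. The condition in (1) is now $m\mid3(r-r_0)$.

* For $R$ and $U$, Lemma 4 allows both $\tau=-1$ and $\tau=i$, with values in $\mu_4\subset\mu_K$. So these tiles accept $r_0=M/2$ and $r_0=M/4$. These two integers have opposite parity, and both are multiples of $13$. Choose the one with the parity of $r$. Then $6\mid3(r-r_0)$ always, and $26\mid r-r_0$ if $13\mid r$.
* For $V$, take $\tau=-1$. Then $r_0=M/2$ is a multiple of $31$.
* For $W$ we have $r_0=0$, and $33\mid3r$ if $11\mid r$.

### Three blocks

A *cell* is the set of $30$ points of a box with given $(u,v,w)$. It consists of six columns, indexed by $(a,b)$. Inside a cell, let $R(a_0,b_0)$ denote the rectangle $\{x\ne0,\ (a,b)\ne(a_0,b_0)\}$. Each block below is a family of disjoint tiles whose union is a union of columns.

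**Block $A(v,w)$** lies in the ten cells $(u,v,w)$ with $u\ne0$. Place the two $W$-tiles
$$\{x=0,\ a=0,\ (b,u)\in W^+\},\qquad\{x=0,\ a=1,\ (b,u)\in W^-\}.$$
In each of the ten cells they cover all the points with $x=0$ but one. The exception is $(a,b)=(1,0)$ if $u\in Q$, and $(a,b)=(0,0)$ if $u\in N$. Add $R(1,0)$ or $R(0,0)$ accordingly. Exactly five full columns of each cell are now covered.

**Block $B(u)$** lies in the $325$ cells $(u,v,w)$ with $v\in\mathbb Z_{13}$ and $w\in D$. Place $R(0,0)$ in each cell. For each $w\in D$ and $b\in\{1,2\}$, place the $U$-tile $\{x=0,\ (a,v)\ne(0,0)\}$. This uses $50$ $U$-tiles. The uncovered points with $(a,b)\ne(0,0)$ are now those with $x=0$, $w\in D$ and
$$(a,b,v)\in\{(1,0,v):v\in\mathbb Z_{13}\}\cup\{(0,1,0),\ (0,2,0)\}.$$
Cover them by $15$ $V$-tiles.

Only the column $(a,b)=(0,0)$ of each cell of $B(u)$ remains uncovered. For each of the $13$ values of $v$, these columns form a *slab* $\{x\in\mathbb Z_5,\ w\in D\}$. A slab can be left empty or filled with five $V$-tiles.

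**Block $C(u,w)$** lies in the $13$ cells $(u,v,w)$ with $v\in\mathbb Z_{13}$. For each of the $15$ pairs $(x,b)$, place the $U$-tile $\{(a,v)\ne(0,0)\}$.

### The packing

Divide the boxes into $t$ groups of ten, and pack each group as follows.

1. In each of five boxes, use $A(v,w)$ for all $403$ pairs $(v,w)$, the block $B(0)$, and $C(0,w)$ for the six values $w\notin D$.
2. In each of the other five boxes, use $B(u)$ for all $11$ values of $u$, and $A(v,w)$ for the $78$ pairs with $w\notin D$.
3. Delete any two $A$-blocks, and fill any $102$ of the $780$ slabs.

Distinct blocks lie in disjoint sets of cells. So the tiles are disjoint, and their union is a union of columns. The tile counts for one group are as follows.

| | Number | $R$ | $U$ | $V$ | $W$ |
|---|---|---|---|---|---|
| $A$-blocks | $5\cdot403+5\cdot78-2=2403$ | 24030 | | | 4806 |
| $B$-blocks | $5+55=60$ | 19500 | 3000 | 900 | |
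| $C$-blocks | 30 | | 450 | | |
| Filled slabs | 102 | | | 510 | |
| **Total** | | 43530 | 3450 | 1410 | 4806 |

Since $43530+3450+1410+4806=53196$, there are exactly $M$ tiles in all.

### The labels

The group $\mathbb Z_M$ contains

* $4836t\ge4806t$ multiples of $11$,
* $3720t\ge3450t$ multiples of $13$ that are not multiples of $11$,
* $1440t\ge1410t$ multiples of $31$ that are multiples of neither $11$ nor $13$.

Give the $W$-, $U$- and $V$-tiles distinct labels from these three disjoint sets, respectively. Give the remaining labels to the rectangles. Every tile accepts its label, so Proposition 7 proves Theorem 1. ∎

## 5. Proof of Theorem 2

### Part (a)

Write $n=pm$ and regard the perfect sequence $f$ as a function on $\mathbb Z_p\times\mathbb Z_m$. Suppose that the conclusion fails. Then $p$ is unramified in $\mathbb Q(\mu_K,\mu_m)$. Let $\mathcal O$ be the localization of the ring of integers of this field at a prime above $p$, so that $p$ is a uniformizer of $\mathcal O$. The ring $\mathcal O[T]/(T^p-1)$ is local, and an element is a unit exactly when its value at $T=1$ is a unit.

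For a character $\psi$ of $\mathbb Z_m$, consider the elements
$$A_\psi=\sum_{z,w}f(z,w)\psi(w)T^z,\qquad B_\psi=\sum_{z,w}\overline{f(z,w)\psi(w)}\,T^{-z}$$
of this ring. Since $f$ is perfect, $A_\psi B_\psi=pm$. Setting $T=1$ shows that one factor is a unit. The other factor is then divisible by $p$. Multiplying the two constant coefficients gives
$$\Big|\sum_wf(0,w)\psi(w)\Big|^2\in p\mathcal O\qquad\text{for every }\psi .$$
By Parseval's identity these numbers sum to $m^2$, which is prime to $p$. This is a contradiction. ∎

### Part (b)

Put $h=(p^2+1)/2$ and $l=p^2+p+1$. The integers $p$, $p+1$, $h$ and $l$ are pairwise coprime. Let $M_0=(p+1)hl$, $M=M_0t$ and $K=M^2$, where $t$ is prime to $p$ and will be chosen below.

The group $\Gamma$ splits into $pt$ boxes, which are the cosets of a subgroup isomorphic to $\mathbb Z_p\times\mathbb Z_{p+1}\times\mathbb Z_h\times\mathbb Z_l$. We use coordinates $(x,a,v,w)$, and a cell is now given by $(v,w)$. Let $H\subset\mathbb Z_{p+1}$ be the subgroup of order $2$. Lemma 4, with $\tau=-1$ and $(q,d)=(p,2),(p^2,2),(p,3)$, gives three types of tile.

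* The rectangle $R(a_0)$ is the set $\{x\ne0,\ a\ne a_0\}$ inside a cell.
* In a $U$-tile, $x$ and $w$ are fixed, and $(a,v)$ runs over $(a_0+H)\times\mathbb Z_h$ with one arbitrary point omitted.
* In a $V$-tile, $x,a,v$ are fixed, and $w$ runs over the complement of a line of the projective plane on $\mathbb Z_l$.

Since $m\mid M=K/M$, rule (1) shows that these tiles accept every label. We therefore need only find $M$ disjoint tiles whose union is a union of columns. We first give two packings of a single box, each covering a union of columns.

*First packing.* Fix a line $L$. Place $R(0)$ in each of the $hp^2$ cells with $w\notin L$, and cover the rest of these cells by $2ph$ $V$-tiles. For each $w\in L$, each $x$ and each coset of $H$, place a $U$-tile whose omitted point $(a,v)$ does not depend on $x$. The number of tiles is
$$N_1=h(p^2+2p)+\tfrac12p(p+1)^2.$$
Thus $p\mid N_1$, and $pN_1-M_0=\frac12(p^4-2p-1)>0$.

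*Second packing.* There are $(p+1)(p-1)/2$ nonzero elements $v\in\mathbb Z_h$. Assign to each of them a line $L_v$ through $0\in\mathbb Z_l$, using each of the $p+1$ such lines $(p-1)/2$ times. For $w\ne0$ the set
$$E_w=\{0\}\cup\{v\ne0:w\in L_v\}$$
has $(p+1)/2$ elements. Choose elements $a(v,w)$, for $v\in E_w$, that form a system of representatives for the cosets of $H$. Put $a(v,w)=0$ for $v\notin E_w$. Now place the following tiles.

* In each cell $(v,w)$ with $w\ne0$, place $R(a(v,w))$.
* For each $x\ne0$ and $v\ne0$, place the $V$-tile $\{(x,0,v,w):w\notin L_v\}$.
* For each $w\ne0$ and $v\in E_w$, place at $x=0$ the $U$-tile on $(a(v,w)+H)\times\mathbb Z_h$ that omits $(a(v,w),v)$.

These tiles are disjoint. They cover everything except the cells with $w=0$ and the columns $(a(v,w),v,w)$ with $w\neq0$ and $v\in E_w$. The number of tiles is
$$N_2=h(p^2+p)+(p-1)(h-1)+\tfrac12(p^2+p)(p+1),$$
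so $2N_2\equiv1\pmod p$.

Finally put $t=N_2+bN_1$, which is prime to $p$ for every integer $b\ge0$. Since $pN_1>M_0$, we can choose $b$ so large that $(1+b)M_0\le pt$. Use the second packing in $M_0$ boxes and the first in $bM_0$ boxes, and leave the other boxes empty. The total number of tiles is $M_0t=M$, and Proposition 7 applies. ∎

## 6. Proof of Theorem 3

As in Kurlberg's proof, we show that a quotient of Gauss sums is a unit all of whose conjugates have modulus one, and hence is a root of unity. I recall the device of using an alternating product for this purpose from a proof of the circulant Hadamard conjecture announced by OpenAI in 2026. I have not checked that attribution, and no result from that work is used. The degree argument in Step 2 adapts that of Biró [3].

Let $F(T)=\sum_{j=0}^{n-1}f(j)T^j$. The hypothesis says that
$$F(1)=0,\qquad|F(\rho)|^2=n\quad\text{for }\rho\in\mu_n\setminus\{1\}.$$
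Fix a cyclotomic field containing $\mu_n$ and the values of $f$. Congruences modulo a prime $\mathfrak p$ of this field are taken in the local ring at $\mathfrak p$. Write $\omega_p=e(1/p)$.

**Lemma 8.** *Let $p\mid n$ be prime, and let $\mathfrak p$ lie above $p$.*

*(a) If $\theta\in\mu_n\setminus\{1\}$ has order prime to $p$, then $F(\theta\omega_p^j)/F(\theta)\equiv1\pmod{\mathfrak p}$ for all $j$.*

*(b) There is an integer $\kappa$ with $1\le\kappa\le p-2$ such that $F(\omega_p^j)/F(\omega_p)\equiv j^\kappa\pmod{\mathfrak p}$ for $1\le j<p$. In particular, $p$ is odd.*

*Proof.* Write $n=Nm$ with $N=p^\nu$ and $p\nmid m$. Let $\theta\in\mu_m$, and put $\varepsilon=1$ if $\theta=1$ and $\varepsilon=0$ otherwise. Define
$$A(T)=F(\theta T),\qquad B(T)=\sum_{j=0}^{n-1}\overline{f(j)}\,\theta^{-j}T^{n-j},\qquad J(T)=\frac{T^N-1}{T-1}.$$
For $\rho\in\mu_N$ we have $A(\rho)B(\rho)=|F(\theta\rho)|^2$. Hence
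$$AB=n-\varepsilon mJ+(T-1)J\,Z\tag{3}$$
for a polynomial $Z$ with integral coefficients.

Substitute $T=1+\pi X$, where $\pi=\omega_p-1$, and normalize the valuation at $\mathfrak p$ by $v(p)=1$. Then $J=\sum_{k=1}^N\binom Nk(\pi X)^{k-1}$. The $k$-th coefficient has valuation
$$\nu-v(k)+\frac{k-1}{p-1}\ \ge\ \nu,$$
with equality only for $k=1$ and $k=p$. Also $J$ vanishes at $X=1$. So $J/N$ is $\mathfrak p$-integral and reduces to $1-X^{p-1}$. By (3), $AB/n$ is $\mathfrak p$-integral as a polynomial in $X$. It reduces to $1$ if $\theta\ne1$, and to $X^{p-1}$ if $\theta=1$.

By Gauss's lemma there is a nonzero scalar $\gamma$ such that $A/\gamma$ and $\gamma B/n$ are both $\mathfrak p$-integral polynomials in $X$. If $\theta\ne1$, the reduction of $A/\gamma$ is a nonzero constant. If $\theta=1$, both reductions vanish at $X=0$, because $A$ and $B$ vanish at $T=1$. In that case $A/\gamma$ reduces to a nonzero multiple of $X^\kappa$ with $1\le\kappa\le p-2$.

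Finally, $T=\omega_p^j$ corresponds to $X=1+\omega_p+\dots+\omega_p^{j-1}\equiv j$. Both claims follow. ∎

**Step 1: $n$ is a prime power.** Let $p$ be the least prime factor of $n$, and let $q_1,\dots,q_r$ be the others. Suppose that $r\ge1$. Let $g$ be a primitive root modulo $p$. For $S\subseteq\{1,\dots,r\}$ put $\theta_S=\prod_{i\in S}\omega_{q_i}$, and define
$$\Delta=\prod_S\left(\frac{F(\theta_S\omega_p^g)}{F(\theta_S\omega_p)}\right)^{(-1)^{|S|}} .$$
We examine $\Delta$ at each prime.

* Every value of $F$ occurring here divides $n$. So $\Delta$ is a unit at all primes not dividing $n$.
* At a prime above $p$, Lemma 8 gives $\Delta\equiv g^\kappa\not\equiv0,1$.
* At a prime above $q_i$, pair each $S\not\ni i$ with $S\cup\{i\}$. Lemma 8(a) for the prime $q_i$, with $\theta=\theta_S\omega_p^g$ and with $\theta=\theta_S\omega_p$, gives $\Delta\equiv1$.

So $\Delta$ is an algebraic unit. It lies in an abelian field and satisfies $\Delta\overline\Delta=1$, so all its conjugates have modulus one. By Kronecker's theorem it is a root of unity.

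Since $\Delta\equiv1$ modulo a prime above $q_1$, its order is a power of $q_1$. The order of its reduction $g^\kappa\in\mathbb F_p^\times$ is then also a power of $q_1$. As $q_1>p$, this forces $g^\kappa=1$, a contradiction.

**Step 2: $n$ is prime.** Now $n$ is a power of an odd prime $p$. Put $d=n/p$, and reduce modulo a prime above $p$, with residue field $k$. For a nonzero element of $k[T]/(T^n-1)=k[T]/(T-1)^n$, let $\operatorname{ord}$ denote its order of vanishing at $T=1$.

Put $F^*(T)=\sum_j\overline{f(j)}T^j$. The hypothesis gives
$$F(T)F^*(T^{-1})=-(1+T+\dots+T^{n-1})=-(T-1)^{n-1}$$
in this ring. Hence
$$\operatorname{ord}F+\operatorname{ord}F^*=n-1.\tag{4}$$

For $0\le c<d$, represent the reduction of $z\mapsto f(c+dz)$ on $\mathbb F_p$ by a polynomial $\varphi_c$ of degree $\delta_c\le p-1$. This polynomial is nonzero. The sum $\sum_{z\in\mathbb F_p}z^i$ vanishes for $0\le i<p-1$ and not for $i=p-1$. Therefore $\sum_{z=0}^{p-1}\varphi_c(z)S^z$ vanishes to order exactly $p-1-\delta_c$ at $S=1$.

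Let $\delta=\max_c\delta_c$ and take $S=T^d$, so that $S-1=(T-1)^d$. Then
$$F\equiv(T-1)^{d(p-1-\delta)}E(T)\pmod{(T-1)^{d(p-\delta)}},$$
where $\deg E<d$, and $T^c$ occurs in $E$ exactly when $\delta_c=\delta$. Consequently
$$\operatorname{ord}F=d(p-1-\delta)+\operatorname{ord}E,\qquad0\le\operatorname{ord}E\le d-1.$$
Define $\varphi_c^*,\delta^*,E^*$ in the same way from $\bar f$. Comparing with (4), first modulo $d$, gives
$$\operatorname{ord}E+\operatorname{ord}E^*=d-1,\qquad\delta+\delta^*=p-1 .$$

For $c\ne0$, the polynomial $\varphi_c\varphi_c^*$ has degree at most $p-1$ and equals $1$ on $\mathbb F_p$. So both factors are constant. On the other hand, $\varphi_0$ and $\varphi_0^*$ are nonconstant, since on $\mathbb F_p$ they vanish at $0$ and nowhere else. Thus $E$ and $E^*$ are nonzero constants, and $d-1=0$.

Hence $n=p$. Kurlberg's theorem [11], as stated in the introduction, now shows that $f/f(1)$ is a multiplicative character. It is nontrivial because $F(1)=0$. ∎

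## 7. What remains open

Our counterexamples have large composite alphabets, so they say nothing about $K=2$ or other prime powers $K$. We do not know whether $n/K^2$ is bounded over all perfect sequences, or whether Theorem 2(b) has an analogue for $p=2$.

## References

1. K. T. Arasu and D. Torban, *New weighing matrices of weight 25*, J. Combin. Des. 7 (1999).
2. Y. Benoist, *Fourier transform in cyclic groups*, arXiv:2406.11529.
3. A. Biró, *Notes on a problem of H. Cohn*, J. Number Theory 77 (1999).
4. S. Blake, *A recursive construction of perfect and odd perfect sequences of unbounded length over the unit quaternions*, arXiv:2611.19627.
5. C. Bright, I. Kotsireas and V. Ganesh, *New infinite families of perfect quaternion sequences and Williamson sequences*, IEEE Trans. Inform. Theory 66 (2020).
6. P. Delsarte, J.-M. Goethals and J. J. Seidel, *Orthogonal matrices with zero diagonal II*, Canad. J. Math. 23 (1971); G. Berman, *Families of generalized weighing matrices*, Canad. J. Math. 30 (1978).
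7. T. Do Duc, *Necessary conditions for the existence of group-invariant Butson matrices and a new family of perfect arrays*, arXiv:1903.07334.
8. T. Do Duc and B. Schmidt, *Bilinear forms on finite abelian groups and group-invariant Butson Hadamard matrices*, arXiv:1903.07310.
9. K. Fallon and J. W. Iverson, *Conference signals: Applications, existence, and constructions*, arXiv:2610.09169.
10. R. C. Heimiller, *Phase shift pulse codes with good periodic correlation properties*, IRE Trans. Inform. Theory 7 (1961); R. L. Frank and S. A. Zadoff, same title and journal, 8 (1962).
11. P. Kurlberg, *On a character sum problem of Cohn*, J. Number Theory 92 (2002).
12. W. H. Mow, *A study of correlation of sequences*, PhD thesis, Chinese University of Hong Kong, 1993; *A new unified construction of perfect root-of-unity sequences*, Proc. IEEE ISSSTA, 1996.
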